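\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\calX}{{\cal X}}
\newcommand{\calY}{{\cal Y}}
\newcommand{\calD}{{\cal D}}
\newcommand{\Eup}{\overline{\cal E}}
\newcommand{\Elo}{\underline{\cal E}}
\newcommand{\uce}{\operatorname{uce}}
\newcommand{\app}[1]{\section*{Appendix #1}\setcounter{equation}{0}%
\renewcommand{\theequation}{#1.\arabic{equation}}}

\begin{document}
\title{Improved Exponential Error Bounds on Parameter Modulation--Estimation,
with the Exact Exponent for Very Noisy and Gaussian Channels}
\author{Claude}
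\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the best exponential decay rate ${\cal E}(\rho)$ of $\bE|\hat U-U|^\rho$
when a random parameter $U$ is modulated, sent over a discrete memoryless channel, and
estimated. We prove a new upper bound on ${\cal E}(\rho)$. It is strictly smaller than
Merhav's bound for every $\rho>0$ and every channel whose capacity $C$ is positive and whose
zero--error capacity vanishes. It also shows that $\rho C-{\cal E}(\rho)$ has exact order
$\rho^{3/2}$ as $\rho\to0$ whenever the channel dispersion is positive.
The bound is asymptotically tight for very noisy channels, uniformly in $\rho$, and for
erasure channels with large alphabets. The same method determines the exponent of
the white Gaussian channel with unlimited bandwidth for all $\rho$: it is
$\rho C/(1+\sqrt\rho)^2$ for $\rho\le1$ and $\rho C/[2(1+\rho)]$ for $\rho\ge1$. Burnashev
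had proved this for $\rho\ge2$. Separate quantization and channel coding is therefore
optimal for that channel at every $\rho$. In contrast, we show that on every binary
symmetric channel, separation is strictly suboptimal whenever its coding rate
is at least the critical rate.
\end{abstract}

\section{Introduction}

Suppose that a real parameter $U$ is mapped into $n$ input symbols of a discrete
memoryless channel (DMC) $W$, and that the receiver forms an estimate $\hat U$.
With the best modulator and estimator, the moment $\bE|\hat U-U|^\rho$ decays
roughly like $e^{-n{\cal E}(\rho)}$. We are concerned with two questions. What is
${\cal E}(\rho)$? Is it attained by separation, that is, by a uniform quantizer
followed by a channel code designed for a small block error probability?

For DMC's, the best bounds known to us are those of Merhav \cite{M14}. His upper bound
is essentially the smaller of Gallager's function $E_0(\rho)$ and the zero--rate exponent
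$E_{ex}(0)$, and his lower bound comes from separation. Their ratio tends to one as
$\rho\to0$ and as $\rho\to\infty$, but in between they differ, by as much as a factor of two
for very noisy channels. As pointed out in \cite{M14}, the converse examines one
scale of the estimation error at a time, although a single system has to
serve all scales.

For the additive white Gaussian noise (AWGN) channel with unlimited bandwidth, the problem
goes back to \cite[Chap.~8]{WJ65} and \cite{ZZ69}. Building on the work of Cohn \cite{Cohn},
Burnashev \cite{B84,B85} proved that separation is optimal for $\rho\ge2$. For $\rho<2$ his
bounds do not meet (see the review in \cite{WM17}). On the achievability side,
Weinberger and Merhav \cite{WM17} suggested unequal error protection, without establishing a
gain. Chung {\it et al.}\ \cite{CSZH} showed that superposition coding over the binary
symmetric channel (BSC) can improve the mean square error exponent at a prescribed
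quantization rate. Here the comparison is with separation at its best rate.

In this paper we derive a converse that treats all scales together. It shows that a
good modulator is necessarily a code for a certain broadcast channel, whose receivers are
noisier than the real one. Among its consequences is the simple bound
\[
{\cal E}(\rho)\le E_{ex}(0)\left[1-e^{-\rho C/E_{ex}(0)}\right].
\]
It also implies that the upper bound of \cite{M14} is never tight when $0<E_{ex}(0)<\infty$,
and it identifies the order of the second term of ${\cal E}(\rho)$ for small $\rho$.
It yields the exact exponent in the very noisy limit, where separation is optimal, and in
a large--alphabet limit of the erasure channel, where it is not. Its Gaussian version
settles the range $\rho<2$.

The Gaussian result makes it natural to conjecture that separation is optimal for the BSC as
well. We disprove this for every crossover probability in $(0,1/2)$. We do not
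obtain a formula for ${\cal E}(\rho)$ for a general fixed DMC. As explained in
Section 4, such a formula would also determine the zero--error capacity.

Section 2 fixes the notation. Section 3 presents the upper bound and Section 4 the lower
bound. Section 5 treats the two examples, and Section 6 the AWGN channel.
The proofs are in the appendices.

\section{Notation and Problem Formulation}

Random variables are denoted by capital letters and vectors by bold face letters.
Logarithms are natural, and $[t]_+=\max\{t,0\}$.
The channel $W$ has finite alphabets $\calX$ and $\calY$, rows $W_x=W(\cdot|x)$ and capacity
$C$. For an input distribution $P$ and a channel $V$, we write $PV$ for the output
distribution, $I(P,V)$ for the mutual information, and
$D(V\|W|P)=\sum_xP(x)D(V_x\|W_x)$. The cascade of channels $V$ and $K$ is $VK$.
If $f$ is a continuous function on the simplex of input distributions, $\uce[f]$
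denotes its upper concave envelope. The envelope is continuous, and it is the infimum of the
linear functions that majorize $f$.

Let $U$ be uniform on ${\cal U}=[-1/2,1/2]$. A modulator is a measurable map
$f_n:{\cal U}\to\calX^n$, and an estimator is a map $g_n:\calY^n\to{\cal U}$. For $\rho>0$,
let $\Eup(\rho)$ and $\Elo(\rho)$ be the upper and lower limits of
\[
-\frac1n\ln\inf_{f_n,g_n}\bE|g_n(\bY)-U|^\rho ,
\]
where $\bY$ is the response of the channel to $f_n(U)$.

Gallager's function \cite{G68} is
$E_0(\varrho,q)=-\ln\sum_y[\sum_xq(x)W(y|x)^{1/(1+\varrho)}]^{1+\varrho}$, and
$E_0(\varrho)=\max_qE_0(\varrho,q)$. Its constant--composition version,
\begin{equation}\label{Ec}
E_c(\varrho,q)=\min_V\,[D(V\|W|q)+\varrho I(q,V)],
\end{equation}
is concave in $q$ and satisfies $\max_qE_c(\varrho,q)=E_0(\varrho)$ \cite{Cs95}. Further, let
\[
d_B(x,x')=-\ln\sum_y\sqrt{W(y|x)W(y|x')},\qquad
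d_B(P)=\sum_{x,x'}P(x)P(x')d_B(x,x'),
\]
$B=\uce[d_B]$, and $E_{ex}(0)=\max_Pd_B(P)$. The condition $0<E_{ex}(0)<\infty$ says that
$C>0$ and that the zero--error capacity $C_0$ vanishes.

The results of \cite{M14} are
$\underline E(\rho)\le\Elo(\rho)\le\Eup(\rho)\le\overline E(\rho)$. Here
$\overline E(\rho)$ is the smaller of $E_{ex}(0)$ and the concave envelope of $E_0(\rho)$.
The lower bound is $\underline E(\rho)=\sup_R\min\{\rho R,E(R)\}$, where $E(R)$ is the
larger of the random coding and expurgated exponents. In particular,
\begin{equation}\label{sep}
\Elo(\rho)\ge\underline E(\rho)\ge\frac{\rho E_0(\varrho)}{\rho+\varrho},\qquad 0\le\varrho\le1.
\end{equation}
Let $R_+$ be the critical rate and $\rho_+=[E_0(1)-R_+]/R_+$. For $\rho\le\rho_+$, the
optimal $R$ is at least $R_+$, where $E(R)$ is the reliability function. In that range, no
better channel code can raise the separation exponent $\underline E(\rho)$.

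\section{Upper Bound Based on Test Channels}

Let $V$ be a channel from $\calX$ to a finite alphabet ${\cal Z}$. Let ${\cal K}(V)$
be the set of channels $K$ from ${\cal Z}$ to $\calY$ such that $(VK)(y|x)=0$ whenever
$W(y|x)=0$. A {\it test} is a pair $A=(V,\theta)$ with ${\cal K}(V)\ne\emptyset$ and
$0<\theta\le1$. It stands for the channel $V$ followed by an erasure of probability $1-\theta$.
Define the continuous functions
\begin{equation}
I_A(P)=\theta I(P,V),\qquad
F_A(P)=\theta\min_{K\in{\cal K}(V)}D(VK\|W|P)+(1-\theta)B(P).
\end{equation}
If $E_{ex}(0)=\infty$, we allow only $\theta=1$ and omit the last term. The
{\it threshold} of the test is
\begin{equation}
\tau_A(q)=\inf_{0\le a<\rho}\frac{\uce[F_A-aI_A](q)}{\rho-a}.
\end{equation}
Our main result is the following (the proof is in Appendix A).

\begin{theorem}\label{main}
For every DMC and every $\rho>0$ there is an input distribution $q$ with the following
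property. Let $A_1,\ldots,A_m$ be tests, let $0<w_1\le\cdots\le w_m$, and let
$0\le t_1\le\cdots\le t_{m+1}\le\Eup(\rho)/\rho$ satisfy $t_l\ge\tau_{A_l}(q)$ for $l\le m$. Then
\begin{equation}\label{ladder}
\sum_{l=1}^mw_l(t_{l+1}-t_l)\le w_mI_{A_m}(q)+
\sum_{l=1}^{m-1}\uce[w_lI_{A_l}-w_{l+1}I_{A_{l+1}}](q).
\end{equation}
\end{theorem}

For $m=1$, the theorem gives $\Eup(\rho)\le\rho[\tau_A(q)+I_A(q)]$. The choice
$\theta=1$, $a=0$ and $K$ the identity already yields $\Eup(\rho)\le E_0(\rho)$.
Another special case is
\begin{equation}\label{single}
F_A\le aI_A\ \mbox{ for some }a<\rho\quad\Longrightarrow\quad\Eup(\rho)\le\rho I_A(q).
\end{equation}

The idea of the proof is as follows. Regard $U$ as a string of digits. A digit that has $nt$ nats
of less significant digits below it must be protected with error exponent $\rho t$.
Consider a receiver who knows the more significant digits and observes the test channel.
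It can forge an output of $W$, symbol by symbol, choosing $K$ according to its current
posterior $P_i$ of the $i$--th input. The forgery costs $\sum_iF_A(P_i)$ in log--likelihood.
On the other hand, $\sum_iI_A(P_i)$ cannot much exceed $nt$, because there is no more than that
to learn. If $t>\tau_A(q)$, the cost is therefore below $n\rho t$, and the estimator must
work on the forged output too. Hence all digits above $\tau_A(q)$ can be decoded
from the test channel, and (\ref{ladder}) is an outer bound for the resulting broadcast channel.

Several ingredients are classical. The change of measure is that of the sphere--packing
bound \cite[Chap.~10]{CK11}. The division of the block into a list--decoding part and a
two--codeword part comes from the straight--line bound \cite{SGB67}. The accounting by causal
posteriors is a discrete counterpart of Duncan's theorem \cite{D70}. We also use the
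pinning lemma of \cite{Mo08,RT12} and Csisz\'ar's sum identity \cite{CK11}.

The next corollary (proved in Appendix B) collects some explicit consequences. Let $Q^*$ be the
capacity--achieving output distribution. We say that $W$ has {\it positive dispersion} if
$v(q)=\sum_xq(x)\mathrm{Var}_{W_x}[\ln(W_x/Q^*)]$ is positive for every capacity--achieving $q$.

\begin{corollary}\label{cor1}
Assume in (a)--(c) that $0<E_{ex}(0)<\infty$, and let $\rho>0$.
\begin{itemize}
\item[(a)] $\Eup(\rho)\le E_{ex}(0)\left[1-e^{-\rho C/E_{ex}(0)}\right]$.
\item[(b)] If $W$ is binary--input and output--symmetric, then
$\displaystyle\frac1{\Eup(\rho)}\ge\frac1{\rho C}+\frac1{E_{ex}(0)}$.
\item[(c)] $\Eup(\rho)<\min\{E_0(\rho),E_{ex}(0)\}\le\overline E(\rho)$.
\item[(d)] For every DMC with positive dispersion there are $c_1,c_2>0$ such that, for all small $\rho$,
\[
\rho C-c_1\rho^{3/2}\le\Elo(\rho)\le\Eup(\rho)\le\rho C-c_2\rho^{3/2}.
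\]
\end{itemize}
\end{corollary}

For example, take the mean square error on a BSC with crossover probability $0.1$, where
$\underline E(2)\approx0.149$. Part (b) lowers the upper bound from about $0.255$ to about $0.190$.
Part (d) should be compared with $\overline E(\rho)=\rho C-O(\rho^2)$.

Part (c) also improves on the data processing bound of \cite[Sect.~4]{M14}, which is never
smaller than $E_0(\rho)$. To see this, put $\mu_y(\alpha)=\sum_xq(x)W(y|x)^\alpha$ and
$\zeta(\alpha)=\min\{\alpha,(1-\alpha)/\rho\}$. That bound is the infimum, over probability
vectors $(\alpha_i)$, of $\sup_q[-s^{-1}\ln\sum_y\prod_i\mu_y(\alpha_i)]$, where
$s=\sum_i\zeta(\alpha_i)\le1$. H\"older's inequality gives
$\mu_y(\alpha)\le\mu_y(\frac1{1+\rho})^{(1+\rho)\zeta(\alpha)}\mu_y(1)^{\alpha-\zeta(\alpha)}$.
A second application, to the sum over $y$, gives
$\sum_y\prod_i\mu_y(\alpha_i)\le e^{-sE_0(\rho,q)}$.\footnote{Accordingly, the value $C/3$,
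quoted in the arXiv version of \cite{M14} for this bound on a very noisy channel at $\rho=2$,
should read $2C/3$.}

\section{Lower Bound Based on Superposition Coding}

Let $P_{SX}$ be the joint distribution of the input and an auxiliary variable $S$ with a finite
alphabet, and let $R_1,R_2\ge0$. Define
\begin{align*}
E_1&=\min_{V'}\left\{D(V'\|W|P_{SX})+\big[\max\{I(S;Y)-R_1,\ I(S,X;Y)-R_1-R_2\}\big]_+\right\},\\
E_2&=\min_{V'}\left\{D(V'\|W|P_{SX})+[I(X;Y|S)-R_2]_+\right\},
\end{align*}
where $V'$ ranges over channels from $(S,X)$ to $Y$, and the mutual informations refer to
$P_{SX}\times V'$. These are error exponents of superposition coding with a universal decoder, of
the kind studied in \cite{KS80,AM18}. The next theorem is a routine application of
those methods. The new point is the strict gain in the corollary that follows it. Both are proved in
Appendix C.

\begin{theorem}\label{ach}
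For every DMC and every $\rho>0$,
$\Elo(\rho)\ge\min\{E_1,\ \rho R_1+E_2,\ \rho(R_1+R_2)\}$.
\end{theorem}

\begin{corollary}\label{cor2}
\begin{itemize}
\item[(a)] Let $0<\varrho\le1$ and let $V$ attain $E_c(\varrho,q)$. If some $P$, supported
within the support of $q$, satisfies $E_c(\varrho,P)>(\rho+\varrho)I(P,V)$, then
$\Elo(\rho)>\rho E_c(\varrho,q)/(\rho+\varrho)$.
\item[(b)] For every BSC with crossover probability in $(0,1/2)$ and every $0<\rho\le\rho_+$,
\[
\underline E(\rho)<\Elo(\rho)\le\Eup(\rho)<\overline E(\rho).
\]
\end{itemize}
\end{corollary}

The exact exponent of a fixed BSC remains open. For general channels there is a
known obstacle. If $W_{\min}$ is the least positive entry of $W$, then
\[
\rho C_0\le\Elo(\rho)\le\Eup(\rho)\le\rho C_0+\ln(1/W_{\min}),
\]
so that $\Eup(\rho)/\rho\to C_0$ as $\rho\to\infty$. The first inequality follows by using a
zero--error code. For the last one, consider the set $G$ of Appendix A. If the codewords of
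$u,u'\in G$ have a possible output in common, then
$W_{\min}^n|(u-u')/2|^\rho\le e^{-n\Eup(\rho)+o(n)}$. A suitably separated subset of $G$ thus
gives a zero--error code of rate at least $[\Eup(\rho)+\ln W_{\min}]/\rho-o(1)$.

\section{Examples: Very Noisy Channels and Erasure Channels}

We begin with the example studied in \cite{M14}. Define
\begin{equation}\label{gamma}
\gamma(\rho)=\begin{cases}\dfrac{\rho}{(1+\sqrt\rho)^2},&\rho\le1,\\[3mm]
\dfrac{\rho}{2(1+\rho)},&\rho\ge1.\end{cases}
\end{equation}
To first order, the bounds of \cite{M14} for a very noisy channel are $\gamma(\rho)C$ and
$\min\{\rho/(1+\rho),1/2\}C$. The lower one turns out to be the true exponent.

\begin{theorem}\label{vn}
Suppose that $|W(y|x)/p(y)-1|\le\eta<1$ for all $x,y$ and some positive distribution $p$.
Let $\lambda=(1+\eta)/(1-\eta)$. Then, for every $\rho>0$,
\[
\lambda^{-2}\gamma(\rho)C\le\Elo(\rho)\le\Eup(\rho)\le\lambda^4\gamma(\rho)C.
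\]
\end{theorem}

Next, consider the erasure channel with $N$ input letters, which delivers each symbol with
probability $\pi\in(0,1)$. For $0\le s<-\ln(1-\pi)$, let $\alpha(s)\in(0,\pi]$ solve
$d(\alpha\|\pi)=s$, where $d$ is the binary divergence. The function
\[
\Psi(E)=\int_0^E\frac{\mathrm ds}{\alpha(s)}
=\int_{\alpha(E)}^\pi\ln\left[\frac{\pi(1-\alpha)}{\alpha(1-\pi)}\right]\frac{\mathrm d\alpha}{\alpha}
\]
increases continuously from $0$ to $\infty$.

\begin{theorem}\label{er}
For this channel, $\Eup(\rho)\le\Psi^{-1}(\rho\ln N)$. If $\pi$ is fixed, $N\to\infty$ and
$\rho\ln N\to\sigma\in(0,\infty)$, then both $\Elo(\rho)$ and $\Eup(\rho)$ converge to
$\Psi^{-1}(\sigma)$.
\end{theorem}

Both theorems are proved in Appendix D. The scheme that attains $\Psi^{-1}(\sigma)$ is
priority encoding transmission \cite{PET}. In the same limit, $\underline E(\rho)$ tends to the
root of $s=\sigma\alpha(s)$, and $\overline E(\rho)$ tends to $\min_s[s+\sigma\alpha(s)]$. Since
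$\alpha$ is strictly decreasing, the true exponent lies strictly between them.

\section{Extension to the Gaussian Channel}

Now let the receiver observe $x(t,U)+z(t)$, $0\le t\le T$, where $z$ is white Gaussian noise
of two--sided spectral density $N_0/2$. The only constraint is
$\bE\int_0^Tx^2(t,U)\,\mathrm dt\le N_0CT$, so that $C$ is the capacity. The exponents are
defined as before, with $T$ in place of $n$. The following is proved in Appendix E.

\begin{theorem}\label{awgn}
For the AWGN channel with unlimited bandwidth and every $\rho>0$,
\[
\Elo(\rho)=\Eup(\rho)=\gamma(\rho)C.
\]
\end{theorem}

The lower bound is classical, and the case $\rho\ge2$ is Burnashev's theorem \cite{B85}.
As an example from the new range, the least mean absolute error is $e^{-CT/4+o(T)}$.
The band--limited converse bounds of \cite{WM17} take the unlimited--bandwidth exponent as
an input, so $\gamma(\rho)$ may now be used in them for all $\rho$.

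\app{A}
\noindent{\it Proof of Theorem \ref{main}.}
Let $R=\Eup(\rho)/\rho$. It is finite, since $\hat U$ takes at most $|\calY|^n$ values. We may
assume $R>0$, because the right--hand side of (\ref{ladder}) is non--negative (decompose $q$
into point masses). Along a subsequence of $n$, there are systems with
$\bE|\hat U-U|^\rho\le e^{-n\rho R+o(n)}$. By Markov's inequality and the pigeonhole principle,
there is a set $G\subseteq{\cal U}$ of measure $|G|\ge\frac12(n+1)^{-|\calX|}$ on which
$f_n(u)$ has a fixed type $q_n$ and, uniformly,
\[
\bE\{|\hat U-u|^\rho\mid U=u\}\le e^{-n\rho R+o(n)}.
\]
Passing to a further subsequence, we have $q_n\to q$. This is the $q$ of the theorem.

\medskip\noindent{\it A layered code.}
Fix an integer $k$, and let $\epsilon=R/k$, $L=\lceil e^{n\epsilon}\rceil$ and
$\Delta=|G|/[2(2L)^k]$. A maximal $\Delta$--separated subset $v_0<v_1<\cdots$ of $G$ has at least
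$(2L)^k$ points. To a message $\mathsf m=(\mathsf m_1,\ldots,\mathsf m_k)\in\{0,\ldots,L-1\}^k$,
assign the point $u(\mathsf m)$ with index $\sum_j\mathsf m_j(2L)^{j-1}$ and the codeword
$\bx(\mathsf m)=f_n(u(\mathsf m))$. If $j$ is the highest digit in which $\mathsf m$ and
$\mathsf m'$ differ, then $|u(\mathsf m)-u(\mathsf m')|\ge\Delta(2L)^{j-1}/2$. Therefore the sets
$\calD_j(\mathsf m)=\{\by:|g_n(\by)-u(\mathsf m)|\ge\Delta(2L)^{j-1}/4\}$ satisfy
\begin{equation}\label{cover}
\calD_j(\mathsf m)\cup\calD_j(\mathsf m')=\calY^n
\end{equation}
for every such pair. By Markov's inequality, uniformly in $\mathsf m$,
\begin{equation}\label{prot}
W^n(\calD_j(\mathsf m)|\bx(\mathsf m))\le e^{-n\rho(j-1)\epsilon+o(n)}.
\end{equation}
Let $M$ be a uniform message, $M_{>j}=(M_{j+1},\ldots,M_k)$ and $\bX=\bx(M)$.

\begin{lemma}\label{key}
Let $\bZ$ be the response of the test channel $A=(V,\theta)$ to $\bX$. If, for some $a\ge0$,
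\[
\Gamma:=aj\epsilon+\uce[F_A-aI_A](q)<\rho(j-1)\epsilon,
\]
then $H(M_j|\bZ,M_{>j})=o(n)$.
\end{lemma}

\noindent{\it Proof.}
Suppose not. Then, along a subsequence, we can fix a value of $M_{>j}$ given which
$H(M_j|\bZ)\ge cn$, with $c>0$. We condition on this value throughout, so that $M$ is uniform on
$L^j$ messages. Fix $\delta>0$. Below, ``w.h.p.''\ means with probability tending to one.

For each $P$, let $K_P$ attain the minimum in $F_A(P)$. Choose also $b_P:\calX\to\mathbb R$ with
\[
\sum_xP'(x)b_P(x)\ge d_B(P')\ \mbox{ for all }P',\qquad\sum_xP(x)b_P(x)\le B(P)+\delta.
\]
By the continuity of $B$ and compactness, finitely many functions $b_P$ suffice. (If $\theta=1$,
everything concerning $b_P$ and erased positions is vacuous.)

\medskip\noindent{\it Step 1: forging the unerased positions.}
Let $\xi_i=0$ if $Z_i$ is erased and $\xi_i=1$ otherwise. Let $\chi_i$ be independent
Bernoulli$(n^{-1/2})$ variables. The observation $O_i$ consists of $(\xi_i,Z_i,\chi_i)$
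and, if $\chi_i=1$, also of $X_i$. Let $P_i$ be the conditional distribution of $X_i$ given
$O^{i-1}=(O_1,\ldots,O_{i-1})$. If $\xi_i=1$, draw $\tilde Y_i$ from $K_{P_i}(\cdot|Z_i)$.
Otherwise leave $\tilde Y_i$ blank.

Let $\phi_i$ be functions of $(P_i,X_i,O_i,\tilde Y_i)$ with uniformly bounded second moments,
and let $\bar\phi_i=\bE\{\phi_i|O^{i-1}\}$. We claim that
\begin{equation}\label{cal}
\frac1n\sum_{i=1}^n(\phi_i-\bar\phi_i)\to0\quad\mbox{in probability.}
\end{equation}
Indeed, $\psi_i=\bE\{\phi_i|M,O^{i-1},\tilde Y^{i-1}\}$ is a function of $(P_i,X_i)$, and
\[
\phi_i-\bar\phi_i=(\phi_i-\psi_i)+(1-\sqrt n\,\chi_i)(\psi_i-\bar\phi_i)
+\sqrt n\,\chi_i(\psi_i-\bar\phi_i).
\]
The first two terms are martingale differences for the filtration generated by
$(M,O^i,\tilde Y^i)$. The third is a function of $O^i$, because $X_i$ is revealed when $\chi_i=1$,
and it is a martingale difference for the filtration generated by $O^i$. Each of the three sums
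therefore has variance $O(n^{3/2})$, which proves (\ref{cal}).

We apply (\ref{cal}) three times. The second moments are bounded because $t\ln^2t\le1$ on $[0,1]$.
First, $\phi_i=1\{X_i=x\}$ gives $\frac1n\sum_iP_i\to q$ in probability. Second, take
\[
\phi_i=\ln\frac{\Pr(X_i|O^i)}{\Pr(X_i|O^{i-1})}=\ln\frac{\Pr(O_i|X_i)}{\Pr(O_i|O^{i-1})}
=\ln\frac{\Pr(M|O^i)}{\Pr(M|O^{i-1})}.
\]
Here $\sum_i\phi_i\le\ln L^j$ and $\bar\phi_i\ge I_A(P_i)$. So
$\frac1n\sum_iI_A(P_i)\le j\epsilon+o(1)$ w.h.p. Third, take the summands of $\Lambda+\Sigma$, where
\[
\Lambda=\sum_{i:\,\xi_i=1}\ln\frac{(VK_{P_i})(\tilde Y_i|X_i)}{W(\tilde Y_i|X_i)},\qquad
\Sigma=\sum_{i:\,\xi_i=0}b_{P_i}(X_i).
\]
Now $\bar\phi_i\le F_A(P_i)+\delta$. Since
$\sum_iF_A(P_i)\le a\sum_iI_A(P_i)+n\uce[F_A-aI_A](\frac1n\sum_iP_i)$, we conclude that
\begin{equation}\label{cost}
\Lambda+\Sigma\le n(\Gamma+2\delta)\quad\mbox{w.h.p.}
\end{equation}

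\medskip\noindent{\it Step 2: a competing message.}
Let $s=\lceil\sqrt n\rceil$. For any indices $i_0,\ldots,i_s$, the chain rule gives
\[
\sum_{r=1}^sI(X_{i_0};X_{i_r}|O^n,\tilde Y^n,X_{i_1},\ldots,X_{i_{r-1}})\le\ln|\calX|.
\]
Averaging over independent uniform indices, we find a fixed set ${\cal J}$ of at most $\sqrt n$
positions such that $\Omega=(O^n,\tilde Y^n,X_{\cal J})$ satisfies
\begin{equation}\label{pin}
\frac1{n^2}\sum_{i,i'}I(X_i;X_{i'}|\Omega)\le\frac{\ln|\calX|}{\sqrt n}.
\end{equation}
Let $M'$ be a conditionally independent copy of $M$ given $\Omega$, and let $\bX'=\bx(M')$. As
$\tilde Y^n$ is independent of $M$ given $O^n$, we have $H(M_j|\Omega)\ge cn-2\sqrt n\ln|\calX|$.
By Fano's inequality, $\Pr\{M_j\ne M'_j\}\ge c'$ for some $c'>0$ and all large $n$.

\medskip\noindent{\it Step 3: forging the erased positions.}
Let $Q_{x,x'}$ be the distribution proportional to $\sqrt{W_xW_{x'}}$, and let
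$h(x,x')=D(Q_{x,x'}\|W_x)$. Then $h(x,x')+h(x',x)=2d_B(x,x')$. Given $\Omega$, the quantities
$\xi_i$ and $P_i$ are fixed, and $X_i,X'_i$ are independent and identically distributed.
By the choice of $b_P$, the sum
\[
\sum_{i:\,\xi_i=0}[h(X_i,X'_i)-b_{P_i}(X_i)]
\]
has a non--positive conditional mean. Its terms are bounded. By Pinsker's inequality, the conditional
covariance of terms $i$ and $i'$ is at most a constant times
$\sqrt{I(X_i;X_{i'}|\Omega=\omega)}$. By (\ref{pin}), the expected conditional variance of the sum
is $o(n^2)$, so the sum is at most $n\delta$ w.h.p.

Now set $Y_i=\tilde Y_i$ if $\xi_i=1$, and draw $Y_i$ independently from $Q_{X_i,X'_i}$ if $\xi_i=0$. Let
\[
\Lambda'=\sum_{i:\,\xi_i=0}\ln\frac{Q_{X_i,X'_i}(Y_i)}{W(Y_i|X_i)}.
\]
By Chebyshev's inequality, $\Lambda'\le\sum_{i:\,\xi_i=0}h(X_i,X'_i)+n\delta\le\Sigma+2n\delta$ w.h.p.
With (\ref{cost}), this gives $\Lambda+\Lambda'\le n(\Gamma+4\delta)$ w.h.p. Moreover, the law of
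$(M,M',\bY)$ is symmetric in $M$ and $M'$. Hence (\ref{cover}) implies
$\Pr\{\bY\in\calD_j(M)\}\ge c'/2$.

\medskip\noindent{\it Step 4: change of measure.}
Define a second law $\Pr_0$ on the same variables. Draw $M$, $\xi^n$ and $\chi^n$ as before.
For successive $i$ with $\xi_i=1$, first draw $Y_i=\tilde Y_i$ from $W(\cdot|X_i)$, and then draw
$Z_i$ with probabilities proportional to $V(z|X_i)K_{P_i}(Y_i|z)$. Here $P_i$ is the same
function of $O^{i-1}$ as before. Next draw $M'$ from $\Omega$ by the same kernel as before, and
finally draw the remaining $Y_i$ from $W(\cdot|X_i)$. Wherever $P_i$ or one of the kernels for
$Z_i$ and $M'$ is undefined, choose it arbitrarily.

Under $\Pr_0$, $\bY$ is the response of $W$ to $\bX$. At every sample point of positive
original probability, the likelihood ratio $\Pr/\Pr_0$ equals $e^{\Lambda+\Lambda'}$. Therefore,
\[
{\Pr}_0\{\bY\in\calD_j(M)\}\ge[c'/2-o(1)]\,e^{-n(\Gamma+4\delta)}.
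\]
For small $\delta$ this contradicts (\ref{prot}), and the lemma is proved.

\medskip\noindent{\it Combining the tests.}
Let $\bZ^{(l)}$ be the output of test $A_l$, these outputs being independent given $\bX$. Put
$\varphi_l(j)=\frac1nI(\bX;\bZ^{(l)}|M_{>j})$, so that
$\varphi_l(j)-\varphi_l(j-1)=\frac1nI(M_j;\bZ^{(l)}|M_{>j})\ge0$.
Given $\delta>0$, choose $a_l\in[0,\rho)$ with
$\uce[F_{A_l}-a_lI_{A_l}](q)\le(\rho-a_l)(t_l+\delta)$. Then take $k$ so large that
$\rho\epsilon<(\rho-a_l)\delta$ for all $l$. Lemma \ref{key} applies to $A_l$ whenever
$j\epsilon\ge t_l+2\delta$. With $j_l=\lfloor t_l/\epsilon\rfloor$, it yields
\begin{equation}\label{inc}
\varphi_l(j_{l+1})-\varphi_l(j_l)\ge t_{l+1}-t_l-3\delta-o(1).
\end{equation}

To compare consecutive tests, write $\bZ=\bZ^{(l)}$, $\bZ'=\bZ^{(l+1)}$ and
$S_i=(M_{>j},Z_1,\ldots,Z_{i-1},Z'_{i+1},\ldots,Z'_n)$. Replacing $Z'_i$ by $Z_i$ one position at a time gives
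\[
n[\varphi_l(j)-\varphi_{l+1}(j)]=\sum_i[I(X_i;Z_i|S_i)-I(X_i;Z'_i|S_i)].
\]
Also, $n\varphi_{l+1}(j)\ge\sum_iI(X_i;Z'_i|S_i)$, by the chain rule and because conditioning
reduces the entropy of $Z'_i$. Multiply the identity by $w_l$ and subtract $w_{l+1}-w_l\ge0$ times the
inequality. Since the conditional distributions of $X_i$ given $S_i$ average to $q_n$, we get
\begin{equation}\label{comp}
w_l\varphi_l(j)-w_{l+1}\varphi_{l+1}(j)\le\uce[w_lI_{A_l}-w_{l+1}I_{A_{l+1}}](q_n).
\end{equation}
Finally, sum (\ref{inc}) with weights $w_l$. Use (\ref{comp}) at $j=j_{l+1}$, together with
$\varphi_1\ge0$ and $\varphi_m\le I_{A_m}(q_n)$. Letting $n\to\infty$ and then $\delta\to0$ gives
(\ref{ladder}). \hfill$\Box$

\app{B}
\noindent{\it Proof of Corollary \ref{cor1}.}
Let $q$ be as in Theorem \ref{main}, and write $E=E_{ex}(0)$. Throughout, $F_A$ is bounded by
taking $K$ to be the identity.

(a) Let $0=t_1<\cdots<t_{m+1}=t<\min\{\Eup(\rho),E\}/\rho$. Take $\theta_l=1-\rho t_l/E$,
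$A_l=(W,\theta_l)$ and $w_l=1/\theta_l$. Then $F_{A_l}\le(1-\theta_l)E=\rho t_l$, so
$\tau_{A_l}(q)\le t_l$. All the envelopes in (\ref{ladder}) vanish. Refining the partition gives
$\int_0^t(1-\rho s/E)^{-1}\mathrm ds\le I(q,W)$, that is, $\rho t\le E[1-e^{-\rho I(q,W)/E}]$.
Since the last expression is smaller than $E$, it follows that
\begin{equation}\label{expq}
\Eup(\rho)\le E\left[1-e^{-\rho I(q,W)/E}\right].
\end{equation}

(b) Write $W(y|x)=Q^*(y)[1+x\nu(y)]$ for $x=\pm1$, where $\nu$ is symmetrically distributed under
$Q^*$. For $P(x)=(1+\mu x)/2$, we have $B(P)=(1-\mu^2)E$ and
\[
C-I(P,W)=D(PW\|Q^*)=\sum_yQ^*(y)\sum_{r\ge1}\frac{[\mu\nu(y)]^{2r}}{2r(2r-1)}\le\mu^2C.
\]
Thus $A=(W,\theta)$ satisfies $F_A\le aI_A$ with $a=(1-\theta)E/(\theta C)$. By (\ref{single}),
$\Eup(\rho)\le\rho\theta C$ for every $\theta>E/(E+\rho C)$, which is the assertion.

(c) By (\ref{expq}), $\Eup(\rho)<E$. It remains to show that $\Eup(\rho)<E_c(\rho,q)$. Let $V$ attain
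$E_c(\rho,q)$, with $V_x=W_x$ off the support of $q$, and let $D=D(V\|W|q)$.
If $D=0$, then $E_c(\rho,q)=\rho I(q,W)$. The claim then follows from (\ref{expq}), because
$\Eup(\rho)>0$ forces $I(q,W)>0$.

Suppose that $D>0$, and let $Q=qV$. Since $I(q,V)=\min_{Q'}D(V\|Q'|q)$, the row $V_x$ is proportional
to $W_x^{1/(1+\rho)}Q^{\rho/(1+\rho)}$ whenever $q(x)>0$. Moreover, $Q(y)>0$ if $q(x)W(y|x)>0$.
Otherwise, moving mass $z$ to $y$ in row $x$ would change the objective in (\ref{Ec}) by
$q(x)z\ln z+O(z)$, which is negative for small $z$. Hence, on the support of $q$, $V_x=V_{x'}$
implies $W_x=W_{x'}$. For $P$ supported there, $I(P,V)=0$ thus implies $I(P,W)=0$. By compactness,
some $w\in(0,1]$ satisfies $wI(P,W)-I(P,V)\le wD/(2\rho)$ for all such $P$.

If $\Eup(\rho)\ge D+\rho I(q,V)$, apply Theorem \ref{main} to the tests $(W,1)$ and $(V,1)$, with
weights $w$ and $1$, and with $t_1=0$, $t_2=D/\rho$, $t_3=t_2+I(q,V)$. The result is
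$wD/\rho\le wD/(2\rho)$, a contradiction.

(d) The lower bound is (\ref{sep}) with $\varrho=\sqrt\rho$, since
$E_0(\varrho)\ge\varrho C-O(\varrho^2)$. For the upper bound, let $R=\Eup(\rho)/\rho$. By
(\ref{single}) with $A=(W,1)$, we have $I(q,W)\ge R\to C$ as $\rho\to0$. Hence $v(q)\ge v_0$ for some
$v_0>0$ and all small $\rho$. On the support of $W$, let
$s(x,y)=\ln[W(y|x)/Q^*(y)]-D(W_x\|Q^*)$, and let $\kappa=\max|s|$. For small $z>0$, define
$V(y|x)=W(y|x)[1-zs(x,y)]$. Bounding the divergence by the $\chi^2$ distance, we have
\[
D(V\|W|P)\le\kappa^2z^2\ \mbox{ for all }P,\qquad I(q,V)\le D(V\|Q^*|q)\le C-zv_0+\kappa^2z^2.
\]
For any $P$, let $\imath(x,y)=\ln[W(y|x)/(PW)(y)]$ and $I=I(P,W)$. Pinsker's inequality gives
$\bE_{P\times W}|\imath|\le I+\sqrt{2I}$. Since $D(V\|W|P)\ge D(PV\|PW)$,
\[
I(P,V)\ge\bE_{P\times V}\,\imath\ge I-z\kappa(I+\sqrt{2I})\ge(1-z\kappa')I-zv_0/4,
\]
where $\kappa'=\kappa+2\kappa^2/v_0$. Put $t_2=\min\{v_0/(4\kappa'),C/2\}$ and
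$z=\sqrt{\rho t_2}/\kappa$. Apply Theorem \ref{main} to $(W,1)$ and $(V,1)$, with weights
$1-z\kappa'$ and $1$, and with $t_1=0$, $t_3=R$. This gives
$R\le I(q,V)+zv_0/4+z\kappa't_2\le C-zv_0/2+\rho t_2$, as required. \hfill$\Box$

\app{C}
\noindent{\it Proof of Theorem \ref{ach}.}
Divide ${\cal U}$ into $\lceil e^{nR_1}\rceil$ equal intervals, and each of them into
$\lceil e^{nR_2}\rceil$ equal subintervals. Fix joint types converging to $P_{SX}$. For each interval,
draw a cloud center uniformly from the type class of $S$. For each of its subintervals, draw a
codeword uniformly from the corresponding conditional type class.

The decoder gives each center--codeword pair the score
$\max\{\hat I(S;Y)-R_1,\hat I(S,X;Y)-R_1-R_2\}$, where $\hat I$ is the empirical mutual information.
It selects the cloud of the best pair, and within it the codeword that maximizes $\hat I(X;Y|S)$.
It then outputs a point of the corresponding subinterval.

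A sequence drawn uniformly from a type class has empirical mutual information at least $r$ with a
fixed $\by$ with probability at most $e^{-nr+o(n)}$, and the conditional version holds too \cite{CK11}.
Suppose that the transmitted pair has score $r$. By one union bound over the wrong centers and another
over the pairs in wrong clouds, a wrong cloud is selected with probability at most $e^{-n[r]_++o(n)}$.
The output has conditional type $V'$ with probability at most $e^{-nD(V'\|W|P_{SX})+o(n)}$. So the
cloud is wrong with probability at most $e^{-nE_1+o(n)}$. In the same way, a wrong codeword wins
within the correct cloud with probability at most $e^{-nE_2+o(n)}$. The estimation error is at most
$1$ in the first case, $e^{-nR_1}$ in the second, and $e^{-n(R_1+R_2)}$ otherwise. \hfill$\Box$

\medskip\noindent{\it Proof of Corollary \ref{cor2}.}
(a) Let $R=E_c(\varrho,q)/(\rho+\varrho)$. Write $q$ as a mixture of $P$, with some weight $\omega>0$,
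and point masses. Let $S$ indicate the component. Choose $R_2$ with
\[
\omega I(P,V)<R_2<\omega E_c(\varrho,P)/(\rho+\varrho).
\]
By the concavity of $E_c$, $R_1=R-R_2$ is positive. Since $[t]_+\ge\varrho t$, we have
$E_2\ge\omega E_c(\varrho,P)-\varrho R_2>\rho R_2$. Similarly, the objective that defines $E_1$ is at least
\[
\{D(V'\|W|P_{SX})+\varrho I(S,X;Y)\}-\varrho R+\varrho[R_2-I(X;Y|S)]_+ .
\]
Averaging $V'$ over $S$ given $X$ shows that the expression in braces is at least $E_c(\varrho,q)$.
By the strict convexity of the divergence, equality requires $V'(y|s,x)=V(y|x)$ on the support of
$P_{SX}$. In that case $I(X;Y|S)=\omega I(P,V)$, and the last term is positive. As the minimum is
attained, $E_1>E_c(\varrho,q)-\varrho R=\rho R$. After a small increase of $R_1$, all three terms in
Theorem \ref{ach} exceed $\rho R$.

(b) The last inequality is Corollary \ref{cor1}(c). For the first, let $x,y\in\{\pm1\}$, let $q$ be
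uniform, and let $R=\underline E(\rho)/\rho\in[R_+,C)$. By the parametric form of the reliability
function of the BSC \cite[Sect.~5.6]{G68}, there is $\varrho\in(0,1]$ such that
$V_x\propto W_x^{1/(1+\varrho)}$ satisfies $I(q,V)=R$, $D(V\|W|q)=\rho R$ and
$E_0(\varrho)=(\rho+\varrho)R$. Write $V(y|x)\propto e^{bxy}$ and
$W(y|x)\propto e^{(1+\varrho)bxy}$ with $b>0$, and let $\nu=\tanh b$.

Let $P(x)=(1+\mu x)/2$. In (\ref{Ec}), write the mutual information as a minimum over
$Q(y)=(1+hy)/2$, and minimize over the channel first. This gives
$E_c(\varrho,P)=E_0(\varrho)+\min_hG(\mu,h)$, where
\begin{align*}
G(\mu,h)&=-(1+\varrho)\sum_xP(x)\ln\sum_yV(y|x)(1+hy)^{\varrho/(1+\varrho)}\\
&=\varrho\left[-\mu\nu h+\frac{1+\varrho\nu^2}{1+\varrho}\cdot\frac{h^2}2\right]+O(|h|^3).
\end{align*}
The function $G$ is convex in $h$, so the minimizer is $O(\mu)$. In particular, $V$ attains
$E_c(\varrho,q)=E_0(\varrho)$. Since $I(P,V)=R-\mu^2\nu^2/2+O(\mu^4)$, we obtain
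\begin{equation}\label{gain}
E_c(\varrho,P)-(\rho+\varrho)I(P,V)=
\frac{\mu^2\nu^2}2\left[\rho-\frac{\varrho^2(1-\nu^2)}{1+\varrho\nu^2}\right]+O(|\mu|^3).
\end{equation}
It remains to show that the bracket is positive. We have
$R=\int_0^bz\cosh^{-2}z\,\mathrm dz<\int_0^b\tanh z\,\mathrm dz$. Using
$\tanh(\varrho z)\ge\varrho\tanh z$, and $\tanh z\le\nu$ on $[0,b]$,
\begin{align*}
\rho R=D(V\|W|q)&=\int_0^{\varrho b}[\tanh(b+z)-\tanh b]\,\mathrm dz
=\varrho(1-\nu^2)\int_0^b\frac{\tanh(\varrho z)}{1+\nu\tanh(\varrho z)}\,\mathrm dz\\
&\ge\frac{\varrho^2(1-\nu^2)}{1+\varrho\nu^2}\int_0^b\tanh z\,\mathrm dz
>\frac{\varrho^2(1-\nu^2)}{1+\varrho\nu^2}\,R.
\end{align*}
Thus (\ref{gain}) is positive for small $\mu\ne0$, and part (a) applies. \hfill$\Box$

\app{D}
For $r>0$, let $(\theta,\beta)=(1,1/(1+\sqrt r))$ if $r\le1$, and
$(\theta,\beta)=(2/(1+r),1/2)$ if $r>1$. In both cases,
\begin{equation}\label{param}
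\theta(1-\beta)^2+\frac{1-\theta}2=r\theta\beta^2,\qquad\theta\beta^2=\frac{\gamma(r)}r.
\end{equation}

\noindent{\it Proof of Theorem \ref{vn}.}
Let $\|Q\|^2=\sum_yQ(y)^2/p(y)$. If $Q$ and $Q'$ are distributions whose ratios to $p$ lie in
$[1-\eta,1+\eta]$, then Taylor's theorem gives
\begin{equation}\label{quad}
\frac{\|Q-Q'\|^2}{2(1+\eta)}\le D(Q\|Q')\le\frac{\|Q-Q'\|^2}{2(1-\eta)}.
\end{equation}
The function $J(P)=\frac12\sum_xP(x)\|W_x-PW\|^2=\frac14\sum_{x,x'}P(x)P(x')\|W_x-W_{x'}\|^2$ is
concave, and $(1-\eta)I(P,W)\le J(P)\le(1+\eta)I(P,W)$. For every $Q$ we have
$2d_B(x,x')\le D(Q\|W_x)+D(Q\|W_{x'})$. Taking $Q=(W_x+W_{x'})/2$ yields $B(P)\le J(P)/[2(1-\eta)]$.

For the upper bound, let $r<\rho/\lambda$ and take $\theta,\beta$ as above. Put
$\kappa=1-\eta(1-\beta)$ and $\beta'=\beta/\kappa$, so that $\beta\le\beta'\le\min\{1,\lambda\beta\}$.
Define the channels
\[
V_x=\beta'W_x+(1-\beta')p,\qquad K_P(y|z)=\kappa1\{y=z\}+(1-\beta)[(PW)(y)-(1-\eta)p(y)].
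\]
Then $(VK_P)_x=\beta W_x+(1-\beta)PW$. For $A=(V,\theta)$, (\ref{param}) and (\ref{quad}) give
\[
F_A(P)\le\frac{r\theta\beta^2J(P)}{1-\eta},\qquad
\frac{\theta\beta^2J(P)}{1+\eta}\le I_A(P)\le\frac{\theta\beta'^2J(P)}{1-\eta}\le\lambda^3\theta\beta^2C.
\]
Hence $F_A\le\lambda rI_A$, and (\ref{single}) gives $\Eup(\rho)\le\rho\lambda^3C\gamma(r)/r$. Let
$r\uparrow\rho/\lambda$ and use the monotonicity of $\gamma$.

For the lower bound, let $X$ have a capacity--achieving distribution $q$, and let $\alpha=1/(1+\varrho)$.
For fixed $y$, put $f=W(y|X)/p(y)$, $\mu_y=\bE f$ and $\nu_y=(\bE f^\alpha)^{1/\alpha}$. By the concavity of
$t^\alpha$ and Taylor's theorem,
\[
\alpha\nu_y^{\alpha-1}(\mu_y-\nu_y)\ge\mu_y^\alpha-\nu_y^\alpha\ge
\tfrac12\alpha(1-\alpha)(1+\eta)^{\alpha-2}\,\mathrm{Var}f.
\]
Since $\nu_y\ge1-\eta$ and $\sum_yp(y)\mu_y=1$, it follows that
\[
E_0(\varrho,q)=-\ln\sum_yp(y)\nu_y\ge\sum_yp(y)(\mu_y-\nu_y)\ge
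\frac{(1-\alpha)(1-\eta)}{(1+\eta)^2}J(q)\ge\frac{\varrho C}{\lambda^2(1+\varrho)}.
\]
Now use (\ref{sep}) with $\varrho=\min\{1,\sqrt\rho\}$. \hfill$\Box$

\medskip\noindent{\it Proof of Theorem \ref{er}.}
Let $0=t_1<\cdots<t_{m+1}=t$, with $\rho t<\min\{\Eup(\rho),-\ln(1-\pi)\}$. Take $A_l=(V_l,1)$, where
$V_l$ is the erasure channel with delivery probability $\alpha(\rho t_l)$, and let
$w_l=1/\alpha(\rho t_l)$. Then $F_{A_l}\le\rho t_l$ and $w_lI_{A_l}(P)=H(P)$. Refining the partition in
(\ref{ladder}) gives $\Psi(\rho t)\le\rho\ln N$, which proves the upper bound.

For achievability, let $E<\Psi^{-1}(\sigma)$. Choose $0=s_0<\cdots<s_k=E$ with
$\sum_j(s_j-s_{j-1})/\alpha(s_j)<\sigma$. Put $R_j=(s_j-s_{j-1})/\rho$ and
$N_j=\lceil e^{(R_j+E)/\alpha(s_j)}\rceil$. Since $\rho\to0$, eventually $\prod_jN_j\le N$, so an
input letter can carry $k$ components with alphabet sizes $N_j$.

Quantize $U$ to $k$ digits, where digit $j$ takes $\lceil e^{nR_j}\rceil$ values and digit $k$ is the
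most significant. Send digit $j$ on component $j$ with a uniformly random code. By the Chernoff and union
bounds, it is decoded wrongly with probability at most
$e^{-ns_j}+e^{nR_j}N_j^{-n\alpha(s_j)}\le2e^{-ns_j}$. If $j$ is the highest wrong digit ($j=0$ if there is
none), then $|\hat U-U|^\rho\le e^{-n(E-s_j)}$. Hence $\bE|\hat U-U|^\rho\le(2k+1)e^{-nE}$. \hfill$\Box$

\app{E}
\noindent{\it Proof of Theorem \ref{awgn}.}
Orthogonal signals achieve the error exponent $E(R)=C/2-R$ for $R\le C/4$ and
$E(R)=(\sqrt C-\sqrt R)^2$ for $C/4\le R\le C$ \cite[Chap.~8]{G68}. Separation therefore achieves
$\max_R\min\{\rho R,E(R)\}=\gamma(\rho)C$.

For the converse, normalize the noise to unit variance per coordinate, so that $\bE\|\bx(U)\|^2\le2CT$.
Let $0<R<\Eup(\rho)/\rho$. Along a sequence $T\to\infty$, Markov's inequality provides a set $G$ of measure
at least $1/[2(T+1)]$ on which $\|\bx(u)\|^2\le2C(T+1)$ and the conditional moment is at most
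$e^{-T\rho R}$. Build the layered code of Appendix A, so that (\ref{cover}) and (\ref{prot}) hold with
$T$ in place of $n$. The codewords span a finite--dimensional space. The noise orthogonal to it is
independent of everything else, and we append it to the output without further mention. The channel
output is then distributed as $\bX+\bN_1$, where $(\bN_s)_{0\le s\le1}$ is a standard Brownian motion in
that space.

Fix $r<\rho$ and an integer $\ell\ge2$ with $r'=r\ell/(\ell-1)<\rho$. Take $\theta,\beta$ as in
(\ref{param}). The test channel has the output $\bZ=(\bZ_s)_{s\le\theta}$, where $\bZ_s=\beta s\bX+\bN_s$.
We claim that
\begin{equation}\label{gkey}
r'j<\rho(j-1)\quad\Longrightarrow\quad H(M_j|\bZ,M_{>j})=o(T).
\end{equation}
The condition holds for all $j>j_0$, where $j_0$ does not depend on $k$. So the claim implies
\[
(k-j_0)\epsilon T-o(T)\le I(\bX;\bZ)\le\tfrac12\theta\beta^2\,\bE\|\bX\|^2\le\frac{\gamma(r)}rC(T+1).
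\]
Letting $T\to\infty$, $k\to\infty$ and $r\uparrow\rho$, in this order, gives $\rho R\le\gamma(\rho)C$,
which proves the theorem.

Suppose that (\ref{gkey}) fails. As in Lemma \ref{key}, fix a value of $M_{>j}$ given which
$H(M_j|\bZ)\ge cT$ along a subsequence, and fix $\delta>0$. Let
\[
\hat\bX_s=\bE\{\bX|\bZ_{s'},\,s'\le s\},\qquad
\Xi(\mathsf m)=\frac12\int_0^\theta\|\bx(\mathsf m)-\hat\bX_s\|^2\,\mathrm ds.
\]
The estimator--correlator formula \cite{K69,D70} states that the log--density of $\bZ$ with respect to
Wiener measure is $\beta\int\langle\hat\bX_s,\mathrm d\bZ_s\rangle-\frac{\beta^2}2\int\|\hat\bX_s\|^2\mathrm ds$.
Given $M$, the same holds with $\bX$ in place of $\hat\bX_s$. Subtracting, we get
\[
\ln L^j\ge\ln\frac{\Pr(M|\bZ)}{\Pr(M)}=\beta^2\Xi(M)+\beta\int_0^\theta\langle\bX-\hat\bX_s,\mathrm d\bN_s\rangle.
\]
The stochastic integral has mean zero and variance $O(T)$. Hence
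$\Xi(M)\le\Xi_0:=T(j\epsilon+\delta)/\beta^2$ w.h.p.

Call a value of $M_j$ {\it light} if its posterior probability given $\bZ$ is at most $e^{-cT/2}$. Then
$cT\le\ln2+cT/2+\Pr\{M_j\mbox{ is light}\}\ln L$, so $\Pr\{M_j\mbox{ is light}\}\ge c'$ for some $c'>0$.
Draw $\ell$ messages independently from the posterior given $\bZ$. By Jensen's inequality, their $j$--th
digits are all light with probability at least $c'^{\,\ell}$. Two of them coincide at a light value with
probability $o(1)$. So with probability at least $c'^{\,\ell}-o(1)$, the $j$--th digits are distinct and
all $\ell$ messages have $\Xi\le\Xi_0$. Their codewords satisfy
$\sum_{i\ne i'}\|\bx^i-\bx^{i'}\|^2\le2\ell\sum_i\|\bx^i-\hat\bX_s\|^2$ for every $s$. Integrating over
$s$ shows that some pair has squared distance at most $4\ell\Xi_0/[(\ell-1)\theta]$. Consequently, if $M'$
is a conditionally independent copy of $M$ given $\bZ$, and $\bX'=\bx(M')$, then the event
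\[
{\cal A}=\left\{M_j\ne M'_j,\ \|\bX-\bX'\|^2\le\frac{4\ell\,\Xi_0}{(\ell-1)\theta}\right\}
\]
has probability bounded away from zero.

Now forge the output
\[
\bY=\bZ_\theta+(1-\beta)\int_0^\theta\hat\bX_s\,\mathrm ds+(1-\theta)\frac{\bX+\bX'}2+(\bN_1-\bN_\theta)
=\bX+\bN_1+\int_0^1\boldsymbol\mu_s\,\mathrm ds,
\]
where $\boldsymbol\mu_s=(1-\beta)(\hat\bX_s-\bX)$ for $s\le\theta$, and $\boldsymbol\mu_s=(\bX'-\bX)/2$ for
$s>\theta$. By the first expression, the law of $(M,M',\bY)$ is symmetric in $M$ and $M'$. By
(\ref{cover}), the event ${\cal A}\cap\{\bY\in\calD_j(M)\}$ has probability at least $\Pr({\cal A})/2$.

The drift $\boldsymbol\mu_s$ is bounded. It is adapted if we regard $M$, and the independent randomness
used to draw $M'$, as known at time zero. By Girsanov's theorem, under the law $\Pr_0$ with density
\[
\frac{\mathrm d\Pr_0}{\mathrm d\Pr}=\exp\left\{-\int_0^1\langle\boldsymbol\mu_s,\mathrm d\bN_s\rangle
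-\frac12\int_0^1\|\boldsymbol\mu_s\|^2\,\mathrm ds\right\},
\]
the vector $\bY-\bX$ is standard Gaussian and independent of $M$. The stochastic integral again has mean
zero and variance $O(T)$. On ${\cal A}\cap\{\Xi(M)\le\Xi_0\}$, (\ref{param}) gives
\[
\frac12\int_0^1\|\boldsymbol\mu_s\|^2\,\mathrm ds\le
\left[(1-\beta)^2+\frac\ell{\ell-1}\cdot\frac{1-\theta}{2\theta}\right]\Xi_0\le r'T(j\epsilon+\delta).
\]
Thus $\Pr_0\{\bY\in\calD_j(M)\}\ge e^{-r'T(j\epsilon+\delta)-o(T)}$. For small $\delta$ this contradicts
(\ref{prot}), and (\ref{gkey}) follows. \hfill$\Box$

\end{document}
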